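\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Q}{\mathcal{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Sq}{\mathcal{S}}
\newcommand{\tm}{\mathbf{t}}
\newcommand{\Var}{\mathit{Var}}
\newcommand{\tup}[1]{\langle #1\rangle}
\newcommand{\sg}[2]{#1{:}#2}

\begin{document}

\title[A short proof of the coherence theorem]{A short proof of the coherence theorem for canonical calculi with $(n,k)$-ary quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Canonical calculi are Gentzen-type systems in which each logical rule introduces one connective or quantifier and refers to no other. In 2008 Avron and Zamansky showed that for calculi with $(n,k)$-ary quantifiers, $k\in\{0,1\}$, three properties coincide: coherence, the existence of a strongly characteristic two-valued non-deterministic matrix, and strong cut-elimination. We give a short, self-contained proof. An unprovable sequent is extended in one greedy pass, with no case distinction on rules or formulas. The countermodel obeys the matrix by definition, and one induction connects the two constructions. The proof covers languages of any cardinality, and it gives strong cut-elimination under a weaker condition on variables.
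\end{abstract}

\maketitle

\section*{Introduction}

A logical operator which takes $n\geq1$ formulas and binds $k\geq0$ variables in them is called an \emph{$(n,k)$-ary quantifier}. Conjunction has arity $(2,0)$, the usual $\forall$ and $\exists$ have arity $(1,1)$, and the syllogistic ``all $P$ are $R$'', written $\overline\forall z(P(z),R(z))$, has arity $(2,1)$.

Which sequent rules give such an operator a meaning? For connectives this was answered by Avron and Lev \cite{AL01}. They isolated the \emph{canonical} rules and a decidable condition on them, \emph{coherence}. They showed that coherence is equivalent to cut-elimination, and that coherent systems have a semantics of two-valued non-deterministic matrices (2Nmatrices). Unary quantifiers were added in \cite{ZA06}. The main theorem of Avron and Zamansky \cite[Theorem~4.7]{AZ08} covers all arities $(n,k)$ with $k\in\{0,1\}$, and proofs from arbitrary assumptions. It says that coherence is equivalent both to having a strongly characteristic 2Nmatrix and to strong cut-elimination in the sense of \cite{Avr93}. Larger $k$ are treated in \cite{AZ07}, with a more general kind of matrix, and signed calculi in \cite{ZA12}. Syntactic cut-elimination for related systems is proved in \cite{CT06}, for atomic assumptions, and in \cite{BFZ94,Zach21}, for rules derived from deterministic truth tables.

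This paper gives a simpler proof of the theorem of \cite{AZ08}. We keep its matrix and its plan of building a countermodel from an unprovable sequent. In \cite{AZ08} the sequent is extended to an infinite one with five closure properties, two of which range over the logical rules and their premises. The construction of the extension is omitted there (see also Remark~\ref{rem:sat}). A valuation is read off from the extension, and a chain of lemmas shows that it is legal. We replace all this by three steps.
\begin{enumerate}[(1)]
\item We list \emph{all} sequents, and add an instance of each whenever unprovability allows it. No closure properties are imposed and no witnesses are chosen. One immediate consequence of the construction handles both the eigenvariables and the permitted cuts.
\item We define the valuation by recursion, consulting the matrix first and the extension only where the matrix leaves a choice. Its legality then has nothing to do with the calculus. The same construction also serves for the necessity of coherence.
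\item One induction shows that the valuation falsifies the extension. It treats connectives and quantifiers, and left and right rules, together.
\end{enumerate}
The proof relies on no earlier result beyond the elementary properties of substitution.

The tools themselves are old. Term models over added parameters are due to Henkin \cite{Hen49}, and the passage from a partial valuation to a total one is familiar from Sch\"utte \cite{Sch60} and Smullyan \cite{Smu68}; see \cite{FS25} for a recent general treatment. Maximal unprovable sequents are used for propositional systems in \cite{LA13}. The greedy step is borrowed from the usual construction of existentially closed structures \cite{Hod85}. Our contribution is to show that this step is all the saturation the theorem needs.

\section{Preliminaries}

Throughout, $L$ is a first-order language of any cardinality with variables $\Var=\{v_1,v_2,\dots\}$. Its logical symbols are $(n,k)$-ary quantifiers with $k\in\{0,1\}$. A formula is either atomic or \emph{compound}. A compound formula $A$ has the form $\Q z(\psi_1,\dots,\psi_n)$ if $k=1$, or $\Q(\psi_1,\dots,\psi_n)$ if $k=0$, and we call it a \emph{$\Q$-formula}. We write $A\equiv_\alpha B$ if $A$ and $B$ differ only in the names of bound variables.

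Substitutions are simultaneous, and they rename bound variables only where this is needed to avoid capture. If no renaming is needed, the resulting instance is \emph{capture-free}. For $A$ as above and a term $\tm$, put
\[
A_i(\tm)=\psi_i\{\tm/z\}\quad\text{if }k=1,\qquad\qquad A_i(\tm)=\psi_i\quad\text{if }k=0 .
\]
The formula $A_i(\tm)$ has fewer quantifiers than $A$, and $A\equiv_\alpha B$ implies $A_i(\tm)\equiv_\alpha B_i(\tm)$. If $v$ assigns truth values $t,f$ to formulas, then $v[A(\tm)]$ denotes the tuple $\tup{v[A_1(\tm)],\dots,v[A_n(\tm)]}$.

We identify a \emph{sequent} $\Gamma\Rightarrow\Delta$ with the finite set of signed formulas
\[
\{\sg fA\mid A\in\Gamma\}\cup\{\sg tA\mid A\in\Delta\}.
\]
Thus $v$ \emph{satisfies} a sequent $X$ if $v[A]=s$ for some $\sg sA\in X$. A set of sequents is \emph{closed under substitution} if it contains every substitution instance of each of its members.\footnote{Instances that need renaming must be included. Otherwise the calculus with no logical rules would be incomplete: it does not derive $\Rightarrow\Q z\,P(y,z)$ from the sequents $\Rightarrow\Q y\,P(\tm,y)$ with $y$ not in $\tm$.} It meets the \emph{free-variable condition} if no variable has both a free and a bound occurrence in it.

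\section{Canonical systems}

The definitions in this section and in Section~\ref{sec:nmat} are those of \cite{AZ08}, in signed notation.

\begin{defi}[Canonical rule]
A \emph{canonical rule} for an $(n,k)$-ary quantifier $\Q$ is an expression $\Theta/\Q(s)$, where $s\in\{t,f\}$ and $\Theta$ is a finite set of \emph{clauses}. For $k=1$, a clause is a sequent made of atoms $p_i(u)$, where $1\le i\le n$ and $u$ is a variable or a constant. For $k=0$ it is made of the letters $p_1,\dots,p_n$, which we write as $p_i(v_1)$ with a dummy variable.
\end{defi}

Given a $\Q$-formula $A$, a clause $C\in\Theta$, and a map $\chi$ from the variables and constants of $\Theta$ to terms, put
\[
C(A,\chi)=\{\sg r{A_i(\chi[u])}\mid \sg r{p_i(u)}\in C\}.
\]

\begin{defi}[Application]\label{def:app}
An \emph{application} of $\Theta/\Q(s)$ is an inference
\[
\frac{X\cup C(A,\chi)\qquad(C\in\Theta)}{X\cup\{\sg sA\}}
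\]
in which the instances $A_i(\chi[u])$ that occur are capture-free, and $\chi$ sends the variables of $\Theta$ to distinct variables that are not free in $X$, in $A$, or in $\chi[c]$ for any constant $c$ of $\Theta$.
\end{defi}

So constants stand for arbitrary terms, and variables for eigenvariables. For $k=0$ the conditions impose nothing, since the dummy variable can be sent to a fresh one.

\begin{exa}\label{ex:all}
The rules for $\overline\forall$ are
\[
\{p_1(v_1)\Rightarrow p_2(v_1)\}/\overline\forall(t)\qquad\text{and}\qquad\{\Rightarrow p_1(c)\,;\ p_2(c)\Rightarrow\}/\overline\forall(f).
\]
\end{exa}

\begin{defi}[Canonical calculus]
A \emph{canonical calculus} $G$ consists of the axioms $A\Rightarrow A'$ for $A\equiv_\alpha A'$, weakening, cut, and a set of canonical rules. We write $\Sq\vdash_G\Omega$ if the sequent $\Omega$ has a proof in $G$ from the set of sequents $\Sq$.
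\end{defi}

\begin{defi}[Coherence]
$G$ is \emph{coherent} if for any two of its rules $\Theta_1/\Q(t)$ and $\Theta_2/\Q(f)$, the set $\Theta_1\cup\Theta_2'$ has no classical model. Here $\Theta_2'$ is $\Theta_2$ with its constants and variables renamed apart from those of $\Theta_1$, and variables are read universally.
\end{defi}

The dummy variables do not affect the existence of a model. As in \cite{AZ08}, we assume that the $k$-ary predicate symbols $p_i$ and the constants of these clause sets belong to $L$. This is used only to prove that coherence is necessary.

\section{The semantic framework}

\subsection{Non-deterministic matrices}\label{sec:nmat}

\begin{defi}[2Nmatrix]
A \emph{2Nmatrix} $\M$ assigns to each $(n,k)$-ary quantifier $\Q$ and each non-empty $E\subseteq\{t,f\}^n$ a non-empty set $\tilde\Q[E]\subseteq\{t,f\}$. The designated value is $t$.
\end{defi}

An \emph{$L$-structure} $S=\tup{D,I}$ interprets constants, function symbols and predicate symbols classically over a non-empty domain $D$. The language $L(D)$ has an additional constant $\overline a$, with value $a$, for each $a\in D$. For sentences of $L(D)$ we write $A\sim^SB$ if $B$ results from $A$ by renaming bound variables and replacing closed terms by closed terms of the same value.

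\begin{defi}[Legal valuation]
A map $v$ from the sentences of $L(D)$ to $\{t,f\}$ is \emph{$\M$-legal} over $S$ if:
\begin{enumerate}
\item[(V1)] $v[A]=v[B]$ whenever $A\sim^SB$;
\item[(V2)] $v[p(\tm_1,\dots,\tm_m)]=I[p][I[\tm_1],\dots,I[\tm_m]]$;
\item[(V3)] $v[A]\in\tilde\Q[\{v[A(\overline a)]\mid a\in D\}]$ for every closed $\Q$-formula $A$.
\end{enumerate}
\end{defi}

\begin{defi}[Validity]
A sequent $X$ is \emph{valid in} $\tup{S,v}$ if $v$ satisfies $\sigma X$ for every substitution $\sigma$ of closed $L(D)$-terms for all variables. We write $\Sq\vdash_\M\Omega$ if, for every $S$ and every $\M$-legal $v$, the validity of all members of $\Sq$ in $\tup{S,v}$ implies that of $\Omega$. The matrix $\M$ is \emph{strongly characteristic} for $G$ if $\Sq\vdash_G\Omega$ and $\Sq\vdash_\M\Omega$ are equivalent for every $\Omega$ and every $\Sq$ closed under substitution.
\end{defi}

\subsection{Semantics for clauses}

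A map $h:T\to\{t,f\}^n$ on a non-empty set $T$ interprets $p_1,\dots,p_n$ over $T$ by its coordinates $h_1,\dots,h_n$. We ask whether the constants can be interpreted so that a clause set becomes true.

\begin{defi}[Support]\label{def:supp}
The map $h$ \emph{supports} $\Theta$ if there is a map $\gamma$ from the constants of $\Theta$ to $T$ with the following property. For every extension $g$ of $\gamma$ which maps the variables of $\Theta$ into $T$, each $C\in\Theta$ contains some $\sg r{p_i(u)}$ with $h_i[g[u]]=r$. A non-empty set $E\subseteq\{t,f\}^n$ supports $\Theta$ if its inclusion map does.
\end{defi}

When $T$ is a set of terms and $h[\tm]=v[A(\tm)]$, the condition on $C$ and $g$ says exactly that $v$ satisfies $C(A,g)$. The ``only if'' half of the next lemma corresponds to the passage to canonical structures in \cite{AZ08}.

\begin{lem}\label{lem:range}
A map $h$ supports $\Theta$ if and only if its range $E$ does.
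\end{lem}

\begin{proof}
The condition on $C$ and $g$ depends only on $h\circ g$. As $\gamma$ runs through the maps into $T$, the composite $h\circ\gamma$ runs through all maps into $E$. For fixed $\gamma$, as $g$ runs through its extensions, $h\circ g$ runs through all extensions of $h\circ\gamma$ with values in $E$.
\end{proof}

\subsection{Term models}\label{sec:term}

Let $U$ be a non-empty set of variables, called \emph{parameters}. Finitely many of them may belong to $\Var$; the others are new. Let $L_U$ be $L$ with the new variables added, and let $D$ be the set of terms all of whose variables are parameters. A formula of $L_U$ is \emph{ground} if all its free variables, and none of its bound ones, are parameters. If $A$ is ground and compound and $a\in D$, then $A_i(a)$ is capture-free and ground.

Given a 2Nmatrix $\M$ and \emph{any} set $\Gamma$ of ground formulas, define a truth value $w[A]$ for each ground $A$, by recursion on the number of quantifiers:
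\begin{enumerate}
\item[(W1)] If $A$ is a $\Q$-formula and $\tilde\Q[\{w[A(a)]\mid a\in D\}]=\{s\}$, then $w[A]=s$.
\item[(W2)] In all other cases, atoms included, $w[A]=t$ iff $A\equiv_\alpha A'$ for some $A'\in\Gamma$.
\end{enumerate}

\begin{lem}\label{lem:term}
There are an $L$-structure $S$ and an $\M$-legal valuation $v$ with the following property. An $L$-sequent $X$ in which no parameter is bound is valid in $\tup{S,v}$ iff $w$ satisfies $\theta X$ for every $\theta:\Var\to D$.
\end{lem}

\begin{proof}
By induction on the number of quantifiers, $w$ agrees on $\alpha$-equivalent formulas: the same clause applies to both, with the same outcome. Let $S$ have domain $D$, interpret constants and function symbols syntactically, and put $I[p][a_1,\dots,a_m]=w[p(a_1,\dots,a_m)]$. For a sentence $A$ of $L(D)$, obtain a ground formula $A^\circ$ by renaming its bound variables away from $U$ and replacing each $\overline a$ by $a$. Put $v[A]=w[A^\circ]$.

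The replacement turns every closed term $\tm$ into $I[\tm]$, which gives (V1) and (V2). Since $(A_i(\overline a))^\circ\equiv_\alpha(A^\circ)_i(a)$, condition (V3) asks that $w[A^\circ]\in\tilde\Q[\{w[A^\circ(a)]\mid a\in D\}]$. This holds by (W1) if that set is a singleton, and trivially otherwise. Finally, $(\sigma B)^\circ\equiv_\alpha\theta B$ for each formula $B$ of $X$, where $\theta[x]=I[\sigma[x]]$, and every $\theta$ arises from some $\sigma$.
\end{proof}

\section{Coherence, 2Nmatrices and strong cut-elimination}

We begin with the matrix that \cite{AZ08} attaches to a coherent calculus.\footnote{For $k=0$ only singletons $E$ occur in (V3), so the values at other sets are immaterial.}

\begin{defi}
For a coherent canonical calculus $G$, the 2Nmatrix $\M_G$ is given by
\[
\tilde\Q[E]=\begin{cases}\{s\}&\text{if $E$ supports $\Theta$ for some rule $\Theta/\Q(s)$ of $G$,}\\ \{t,f\}&\text{if $E$ supports the premises of no rule for $\Q$.}\end{cases}
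\]
\end{defi}

This is well defined. Suppose that $E$ supported the premises of both $\Theta_1/\Q(t)$ and $\Theta_2/\Q(f)$. Since $\Theta_1$ and $\Theta_2'$ share no constants, the two interpretations of constants would combine into a model of $\Theta_1\cup\Theta_2'$ with domain $E$, contrary to coherence.

\begin{exa}
In Example~\ref{ex:all}, $E$ supports the premise of the first rule iff $\tup{t,f}\notin E$, and the premises of the second iff $\tup{t,f}\in E$. So $\overline\forall$ receives its classical meaning.
\end{exa}

\begin{thm}[Soundness]\label{thm:sound}
If $G$ is coherent and $\Sq\vdash_G\Omega$, then $\Sq\vdash_{\M_G}\Omega$.
\end{thm}

The proof is in Appendix~\ref{app}.

\begin{defi}[Strong cut-elimination]
A proof from $\Sq$ is \emph{simple} if each of its cut formulas is one of the formulas of some sequent in $\Sq$. The calculus $G$ admits \emph{strong cut-elimination} if $\Omega$ has a simple proof from $\Sq$ whenever $\Sq\vdash_G\Omega$, the set $\Sq$ is closed under substitution, and $\Sq\cup\{\Omega\}$ meets the free-variable condition.
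\end{defi}

\begin{thm}[Avron and Zamansky]\label{thm:main}
For a canonical calculus $G$ the following are equivalent:
\begin{enumerate}[\upshape(1)]
\item $G$ is coherent.
\item Some 2Nmatrix is strongly characteristic for $G$.
\item Strong cut-elimination holds for $G$.
\end{enumerate}
\end{thm}

\begin{proof}
We first show that if (1) fails, then so do (2) and (3). Take rules $\Theta_1/\Q(t)$ and $\Theta_2/\Q(f)$ such that $\Theta_1\cup\Theta_2'$ has a classical model $N$. (If $k=0$, omit the dummy variables throughout.) Expand $N$ arbitrarily to an $L$-structure. Let $\Sq$ consist of all substitution instances of the clauses in $\Theta_1\cup\Theta_2'$. This set is closed under substitution, has no bound variables, and is true in $N$. For $A=\Q v_1(p_1(v_1),\dots,p_n(v_1))$, the first rule derives $\Rightarrow A$ from $\Theta_1$, and the second derives $A\Rightarrow$ from $\Theta_2'$. A cut gives $\Sq\vdash_G\emptyset$.

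Let $\M$ be any 2Nmatrix. Take a single parameter, give it any value in $N$, and let $\Gamma$ be the set of ground atoms that are then true in $N$. By (W2), $w$ satisfies $\theta X$ for all $X\in\Sq$ and $\theta:\Var\to D$. Lemma~\ref{lem:term} gives $\Sq\nvdash_\M\emptyset$, so (2) fails.

In a simple proof from $\Sq$ all cuts are atomic. So if one sequent contains a compound formula, every sequent below it does too. A simple proof of $\emptyset$ would therefore consist of atomic sequents and use only assumptions, axioms, weakening and cut. All its sequents would be true in $N$, which $\emptyset$ is not. So (3) fails.

The remaining implications rest on the following statement, proved in Appendix~\ref{app}. Write $\Sq^*$ for the set of capture-free substitution instances of members of $\Sq$.

\begin{prop}\label{prop:main}
Let $G$ be coherent, let $\Sq$ be any set of sequents, and suppose that no free variable of $\Omega$ is bound in $\Sq\cup\{\Omega\}$. If $\Sq\vdash_{\M_G}\Omega$, then $\Omega$ has a simple proof from $\Sq^*$.
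\end{prop}

Assume (1), and let $\Sq$ be closed under substitution. For (2), by Theorem~\ref{thm:sound} it remains to show that $\Sq\vdash_{\M_G}\Omega$ implies $\Sq\vdash_G\Omega$. Rename the bound variables of $\Sq$ and $\Omega$ away from the finitely many free variables of $\Omega$, obtaining $\Sq_1$ and $\Omega_1$. By (V1) we have $\Sq_1\vdash_{\M_G}\Omega_1$, so $\Sq_1^*\vdash_G\Omega_1$ by the proposition. Each member of $\Sq_1^*$ is an $\alpha$-variant of a member of $\Sq$, and a cut with an axiom replaces any formula by an $\alpha$-equivalent one. Hence $\Sq\vdash_G\Omega$.

For (3), suppose that $\Sq\vdash_G\Omega$ and that the free-variable condition holds. Theorem~\ref{thm:sound} and the proposition give a simple proof of $\Omega$ from $\Sq^*$, and $\Sq^*=\Sq$.
\end{proof}

\begin{rem}
The proof of (3) needs only that the free variables \emph{of $\Omega$} are not bound in $\Sq\cup\{\Omega\}$. This is a real gain. If $\Sq$ is closed under substitution and has a free variable, then every variable is free in $\Sq$, so the free-variable condition excludes bound variables altogether.
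\end{rem}

\begin{rem}\label{rem:sat}
Closure properties stated rule by rule need some care. As printed, property (4) in the appendix of \cite{AZ08} requires one premise of a rule to fail for all terms at once. This cannot be arranged for the rules of Example~\ref{ex:all} and the unprovable sequent $\overline\forall z(P(z),R(z)),P(a)\Rightarrow R(b)$. Adding every $P(\tm)$ on the right creates an axiom, and so does adding every $R(\tm)$ on the left. The failing premise must be allowed to depend on the terms. Our argument never has to select one.
\end{rem}

\section{Summary and further research}

We have derived the theorem of \cite{AZ08} from two short lemmas, a greedy construction and one induction. Coherence is used once, to make $\M_G$ well defined. Soundness and completeness then use the two directions of Lemma~\ref{lem:range}. That lemma is also where $k\le1$ matters: for binary predicates, the set of tuples of truth values does not determine which clauses hold. The greedy construction makes no reference to arities or to the shape of the rules, so it may also shorten the arguments for the systems of \cite{AZ07,ZA12}. We have not carried this out.

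\appendix
\section{Proofs of soundness and completeness}\label{app}

\begin{proof}[Proof of Theorem~\ref{thm:sound}]
Fix $S=\tup{D,I}$ and an $\M_G$-legal $v$. Axioms are valid in $\tup{S,v}$ by (V1), and weakening and cut preserve validity. Consider an application of $\Theta/\Q(s)$ as in Definition~\ref{def:app}, with valid premises. Let $\sigma$ be a substitution of closed terms such that $v$ does not satisfy $\sigma X$, and put $B=\sigma A$. We must show that $v[B]=s$.

Put $\gamma[c]=\sigma(\chi[c])$, and let $g$ extend $\gamma$ by sending the variables $y$ of $\Theta$ to closed terms. Let $\sigma'$ agree with $\sigma$, except that $\sigma'[\chi[y]]=g[y]$. By the conditions on $\chi$, the substitution $\sigma'$ is well defined and agrees with $\sigma$ on $X$, on $A$ and on each $\chi[c]$. So it turns the premise $X\cup C(A,\chi)$ into $\sigma X\cup C(B,g)$, and therefore $v$ satisfies $C(B,g)$.

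Thus the map $\tm\mapsto v[B(\tm)]$ on closed terms supports $\Theta$. By (V1) its range is $E=\{v[B(\overline a)]\mid a\in D\}$. Lemma~\ref{lem:range} gives $\tilde\Q[E]=\{s\}$, and (V3) gives $v[B]=s$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:main}]
Suppose that $\Omega$ has no simple proof from $\Sq^*$. We show that $\Sq\nvdash_{\M_G}\Omega$.

Let $\kappa$ be an infinite cardinal no smaller than the number of symbols of $L$; for countable $L$ take $\kappa=\omega$. Let $U$ consist of the free variables of $\Omega$ and $\kappa$ new variables, and let $D$ be as in Section~\ref{sec:term}. No parameter is bound in $\Sq\cup\{\Omega\}$. Hence $\Omega$ is ground, and so are the members of
\[
\Sq_D=\{\theta X\mid X\in\Sq,\ \theta:\Var\to D\}.
\]
Call a set of signed ground formulas \emph{provable} if some finite subset of it has a simple proof from $\Sq_D$ in the language $L_U$.

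The sequent $\Omega$ is unprovable. Otherwise, by weakening, it would have a simple proof from a finite part of $\Sq_D$. Rename the new variables in this proof and this finite part to distinct variables of $\Var$ that occur in neither. Such a renaming preserves axioms and rule applications, fixes $\Omega$, and takes the finite part into $\Sq^*$. The result would be a simple proof of $\Omega$ from $\Sq^*$.

\medskip\noindent\emph{The greedy pass.}
A \emph{pattern} is an $L_U$-sequent in which no parameter is bound. Its \emph{groundings} are obtained by substituting elements of $D$ for its free variables outside $U$. In particular, a ground sequent is its own only grounding. List all patterns as $(X_\xi)_{\xi<\kappa}$. Put $H_0=\Omega$, take unions at limits, and let
\[
H_{\xi+1}=H_\xi\cup Y\quad\text{for some grounding $Y$ of $X_\xi$ that leaves this set unprovable,}
\]
or $H_{\xi+1}=H_\xi$ if there is no such $Y$. Since proofs are finite, every $H_\xi$ is unprovable, and so is $H=\bigcup_{\xi<\kappa}H_\xi$. Each $H_\xi$ mentions fewer than $\kappa$ parameters. The construction gives at once:
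\begin{enumerate}
\item[$(*)$] If no grounding of $X_\xi$ is contained in $H$, then $H_\xi\cup Y$ is provable for \emph{every} grounding $Y$ of $X_\xi$.
\end{enumerate}
Define $w$ by (W1) and (W2) from $\M_G$ and $\Gamma=\{A\mid\sg fA\in H\}$.

\medskip\noindent\emph{Claim: if $\sg sA\in H$, then $w[A]\neq s$.}
Take a counterexample $\sg sA$ with the fewest quantifiers. Suppose first that $w[A]$ is given by (W2). If $s=f$, then $A\in\Gamma$ and so $w[A]=t$, which is not the case. If $s=t$, then $\sg f{A'}\in H$ for some $A'\equiv_\alpha A$, so $H$ contains an axiom, which is impossible.

Hence (W1) applies, and $G$ has a rule $\Theta/\Q(s)$ such that $\{w[A(a)]\mid a\in D\}$ supports $\Theta$. By Lemma~\ref{lem:range} there is a map $\gamma$ from the constants of $\Theta$ to $D$ such that $w$ satisfies $C(A,g)$ for every $C\in\Theta$ and every extension $g$ of $\gamma$ with values in $D$. By the minimality of $A$, none of these sequents is contained in $H$.

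For fixed $C$, the sequents $C(A,g)$ are exactly the groundings of one pattern, namely $C(A,\chi)$, where $\chi$ extends $\gamma$ and sends the variables of $\Theta$ to distinct variables that lie outside $U$ and do not occur in $A$. Since $\Theta$ is finite, $(*)$ yields a single $\xi<\kappa$ such that $H_\xi\cup C(A,g)$ is provable for all $C$ and all $g$.

Now choose $g$ so that it sends the variables of $\Theta$ to distinct parameters that do not occur in $H_\xi$, in $A$, or in any $\gamma[c]$. By weakening, there is a finite $X\subseteq H_\xi$ such that every $X\cup C(A,g)$ has a simple proof from $\Sq_D$. These sequents are the premises of an application of $\Theta/\Q(s)$, whose conclusion is $X\cup\{\sg sA\}\subseteq H$. So $H$ is provable. This contradiction proves the claim.

\medskip\noindent\emph{The countermodel.}
Let $Y\in\Sq_D$. For each formula $A$ of $Y$, the set $H$ contains $\sg tA$ or $\sg fA$. Otherwise $H\cup\{\sg tA\}$ and $H\cup\{\sg fA\}$ would both be provable by $(*)$, and a permitted cut on $A$ would make $H$ provable. By the claim, $H$ contains the one whose sign differs from $w[A]$. So if $w$ did not satisfy $Y$, we would have $Y\subseteq H$, although $Y$ is provable.

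Thus $w$ satisfies every member of $\Sq_D$. By the claim it does not satisfy $\Omega\subseteq H$, and $\Omega=\theta\Omega$ for any $\theta:\Var\to D$ that fixes the free variables of $\Omega$. Lemma~\ref{lem:term} now gives a pair $\tup{S,v}$ in which every member of $\Sq$ is valid and $\Omega$ is not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Avr93} Avron, A., `Gentzen-type systems, resolution and tableaux', \emph{Journal of Automated Reasoning}, vol.~10, 265--281, 1993.

\bibitem{AL01} Avron, A. and I. Lev, `Canonical propositional Gentzen-type systems', \emph{Proceedings of IJCAR 2001}, LNAI 2083, 529--544, 2001.

\bibitem{AZ07} Avron, A. and A. Zamansky, `Generalized non-deterministic matrices and $(n,k)$-ary quantifiers', \emph{Proceedings of LFCS 2007}, LNCS 4514, 2007.

\bibitem{AZ08} Avron, A. and A. Zamansky, `Canonical calculi with $(n,k)$-ary quantifiers', \emph{Logical Methods in Computer Science}, vol.~4 (3:2), 1--23, 2008. arXiv:0806.0081.

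\bibitem{BFZ94} Baaz, M., C.G. Ferm\"uller and R. Zach, `Elimination of cuts in first-order finite-valued logics', \emph{Journal of Information Processing and Cybernetics}, vol.~29(6), 333--355, 1994.

\bibitem{CT06} Ciabattoni, A. and K. Terui, `Modular cut-elimination: finding proofs or counterexamples', \emph{Proceedings of LPAR 2006}, LNAI 4246, 135--149, 2006.

\bibitem{FS25} From, A.H. and A. Schlichtkrull, `Abstract, compositional consistency: Isabelle/HOL locales for completeness \`a la Fitting', \emph{Proceedings of ITP 2025}, LIPIcs 352, article 8, 2025.

\bibitem{Hen49} Henkin, L., `The completeness of the first-order functional calculus', \emph{Journal of Symbolic Logic}, vol.~14(3), 159--166, 1949.

\bibitem{Hod85} Hodges, W., \emph{Building Models by Games}, Cambridge University Press, 1985.

\bibitem{LA13} Lahav, O. and A. Avron, `A unified semantic framework for fully structural propositional sequent systems', \emph{ACM Transactions on Computational Logic}, vol.~14(4), 2013.

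\bibitem{Sch60} Sch\"utte, K., `Syntactical and semantical properties of simple type theory', \emph{Journal of Symbolic Logic}, vol.~25, 305--326, 1960.

\bibitem{Smu68} Smullyan, R.M., \emph{First-Order Logic}, Springer, 1968.

\bibitem{Zach21} Zach, R., `Cut elimination and normalization for generalized single and multi-conclusion sequent and natural deduction calculi', \emph{Review of Symbolic Logic}, vol.~14, 2021. arXiv:2001.00662.

\bibitem{ZA06} Zamansky, A. and A. Avron, `Cut elimination and quantification in canonical systems', \emph{Studia Logica}, vol.~82(1), 157--176, 2006.

\bibitem{ZA12} Zamansky, A. and A. Avron, `Canonical signed calculi with multi-ary quantifiers', \emph{Annals of Pure and Applied Logic}, vol.~163(7), 951--960, 2012.

\end{thebibliography}

\end{document}
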